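\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Hil}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lema}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[Invariant norms with prescribed moduli]{Invariant norms with prescribed moduli of convexity and smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{uniformly convex norms, uniformly smooth norms, Asplund averaging, bounded groups of operators, non unitarizable representations}
\subjclass[2020]{46B03, 46B20, 46B09, 22D12}

\begin{abstract}
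Asplund's averaging merges a uniformly convex norm and a uniformly smooth norm into a single one, at the expense of both moduli. Fang, Hu, Bao and Liu have recently shown that power types can be preserved. We prove that arbitrary moduli can be preserved, up to constants, by a norm which is moreover invariant under any given bounded group of automorphisms. In particular, every bounded group of operators on a Hilbert space leaves invariant an equivalent norm whose two moduli are of power type $2$. This solves a problem stated by Cabello S\'anchez, Ferenczi and Randrianantoanina in connection with Mazur's rotations problem. Our theorem also covers the relative moduli used in the study of super weakly compact sets and operators. As an application, every bounded derivation of a unitary representation is implemented by a Lipschitz map.
\end{abstract}

\maketitle

\section{Background}

By the theorems of Enflo \cite{Enflo} and Pisier \cite{Pisier}, a super-reflexive Banach space has an equivalent uniformly convex norm and an equivalent uniformly smooth norm, with moduli of power type. These are two different norms, produced by dual constructions. Asplund's method \cite{Asplund} turns them into one norm with both properties, but with worse moduli. This paper is about avoiding that loss while respecting the symmetries of the space. All our Banach spaces are real and different from $\{0\}$, the closed unit ball of $(X,\|\cdot\|)$ is denoted $B_X$, and we refer to \cite[Section 1.e]{LT} for the classical facts on moduli. For a function $f$ we write
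$$\Delta_hf(x)=\frac{f(x+h)+f(x-h)}{2}-f(x).$$
We begin with the moduli to be preserved.

\begin{defi}\label{defmoduli}
Let $N$ be an equivalent norm on $X$, $\sigma$ a continuous seminorm and $H$ a nonempty bounded subset of $X$. For $\eps,\tau\ge 0$ we set
\begin{align*}
\delta_N^\sigma(\eps)&=\inf\Big\{1-N\Big(\frac{x+y}{2}\Big):\ N(x)\le 1,\ N(y)\le 1,\ \sigma(x-y)\ge\eps\Big\},\\
\rho_N^H(\tau)&=\sup\big\{\Delta_{\tau h}N(x):\ N(x)=1,\ h\in H\big\},
\end{align*}
with the convention $\inf\emptyset=1$.
\end{defi}

If $\sigma=N$ and $H$ is the unit ball of $N$, these are the usual moduli of convexity and smoothness, which we denote $\delta_N$ and $\rho_N$. The norm is \emph{$q$-convex} if $\delta_N(\eps)\ge c\eps^q$ on $[0,2]$ and \emph{$p$-smooth} if $\rho_N(\tau)\le C\tau^p$, for some $c,C>0$. Here $1<p\le 2\le q<\infty$. The relative moduli are meaningful in spaces that are not reflexive. They contain the modulus of a uniformly convex set and the notion of $H$-UG smoothness considered by Lancien and Raja \cite{LR} (see Remark \ref{local}).

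It was a long standing question, see \cite{GMZ,PisierBook}, whether a space with an equivalent $q$-convex norm and an equivalent $p$-smooth norm has an equivalent norm with both properties. Fang, Hu, Bao and Liu \cite{FHBL} have very recently answered it in the affirmative. We claim no novelty for that statement. Their proof is based on martingales, and ours may overlap with it in that special case.

The question takes a different form in the presence of a bounded group $G$ of automorphisms of $X$. Bader, Furman, Gelander and Monod \cite[Proposition 2.3]{BFGM} proved that a super-reflexive space has an equivalent $G$-invariant norm which is uniformly convex and uniformly smooth. Whether the two power types can be kept by a $G$-invariant norm is listed as open in the survey by Cabello S\'anchez, Ferenczi and Randrianantoanina, who single out the case of a Hilbert space and $p=q=2$ \cite[Problem 3.6]{CFR}. In that case there is nothing to prove without the group, and an amenable group is dealt with by averaging the inner product. However, a bounded group need not preserve any equivalent inner product \cite[Chapter 2]{PisierSim}. The link with Mazur's rotations problem comes from a theorem of Finet \cite{Finet}, which implies that an almost transitive renorming of a Hilbert space is $2$-convex and $2$-smooth. A negative answer would thus have given a bounded group contained in no bounded almost transitive group (see also \cite{FR}).

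We show that the answer is positive for every space, every bounded group and all moduli. More precisely, \emph{if $\dim X\ge 2$, if $G$ is a bounded group of automorphisms of $X$ and if $N_0,N_1$ are any two equivalent norms on $X$, then there are an equivalent $G$-invariant norm $N$ and constants $c,C>0$ such that}
$$\delta_N(\eps)\ge c\,\delta_{N_0}(c\eps)\qquad\text{\emph{and}}\qquad \rho_N(\tau)\le C\rho_{N_1}(C\tau).$$
The norms $N_0$ and $N_1$ are not assumed to be invariant. For moduli that are not powers, this is new to our knowledge even when $G$ is trivial.

Our argument has a parallel in the local view of super-reflexivity developed in \cite{Raja,LR}: uniform convexity is carried by a bounded function on a bounded convex set rather than by a norm, and such a function exists unless the set contains arbitrarily high dyadic trees with a fixed separation \cite[Proposition 2.1]{LR}. Here we need two sided estimates. For a function on $B_X$, lower and upper bounds on second differences are linear conditions, and so is invariance. If these conditions are incompatible, duality provides a finite network in which dyadic trees branch out and merge back. A random path in this network is the difference of a martingale and a reversed martingale, and since it is confined to a bounded set, the second one controls the first. Such decompositions go back to Lyons and Zheng \cite{LZ}, and were brought into Banach space geometry by Naor, Peres, Schramm and Sheffield \cite{NPSS}. We run the path on the set of orbits of $G$ and read each martingale from its own end of the path. This is why no averaging over $G$ is needed.

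The paper is organized as follows. In section \ref{functions} we replace the two given norms by convex Lipschitz functions. Section \ref{trees} contains the main step, which merges these two functions on the unit ball. We return to norms in section \ref{renorming}, where the general result is Theorem \ref{main}. The applications to Hilbert spaces are gathered in section \ref{hilbert}, together with an example showing that the invariant norm cannot in general be twice differentiable.

\section{From norms to functions}\label{functions}

Let us fix the setting, which remains in force up to Theorem \ref{main}. We denote by $G$ a group of surjective linear isometries of $(X,\|\cdot\|)$ containing $-I$, and ``invariant'' means $G$-invariant. A seminorm $\sigma$ is called \emph{admissible} if it is invariant and $\sigma\le\|\cdot\|$. A set $H$ is called \emph{admissible} if it is a nonempty invariant subset of $B_X$. Finally, $N_0$ and $N_1$ are two norms on $X$ and $D\ge 1$ is such that
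$$D^{-1}\|x\|\le N_i(x)\le D\|x\|\qquad (x\in X,\ i=0,1).$$

Note that $\delta^\sigma_{\lambda N}(\eps)=\delta_N^\sigma(\lambda\eps)$ and $\rho^H_{\lambda N}(\tau)=\rho_N^H(\lambda\tau)$ for $\lambda>0$. We will also use the fact that for a convex function $f$, the map $h\mapsto\Delta_hf(x)$ is convex and vanishes at $0$, so that
\begin{equation}\label{scale}
0\le \Delta_{th}f(x)\le t\,\Delta_hf(x)\qquad (0\le t\le 1).
\end{equation}
Define $\theta:[0,\infty)\to\R$ by
$$\theta(t)=1\ \text{ on }[0,\tfrac12],\qquad \theta(t)=1+\tfrac12(t-\tfrac12)^2\ \text{ on }[\tfrac12,\tfrac32],\qquad \theta(t)=t\ \text{ for }t\ge\tfrac32.$$
This function is convex, $\theta(t)\ge t$, $0\le\theta'\le 1$ and $\theta'$ is $1$-Lipschitz. The next two lemmas are variations on standard computations, compare with \cite{BGHV} and \cite[Lemma 4.1]{LR}.

\begin{lema}\label{lemu}
There are a convex $1$-Lipschitz function $u:X\to\R$ and a constant $c_0>0$, depending only on $D$, such that the invariant function
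$$\varphi(h)=\inf\{\Delta_{gh}u(x):\ g\in G,\ \|x\|\le 8\}$$
satisfies, for every $h\in B_X$ and every admissible seminorm $\sigma$,
$$\varphi(h)\ge c_0\min\big\{\delta_{N_0}^\sigma(c_0\sigma(h)),\ \sigma(h)^2\big\}.$$
\end{lema}

\begin{proof}
Put $|\cdot|=N_0/(36D)$ and $L=36D^2$, so that $|\cdot|\le\|\cdot\|/36$ and $\sigma\le L|\cdot|$. Pick $x_0$ with $|x_0|=1$ and let $u(x)=\theta(|x_0+x|)$. As $\sigma$ is invariant, it is enough to estimate $\Delta_hu(x)$ for $\|x\|\le 8$ and $\|h\|\le 1$.

Set $y=x_0+x$, $a=|y+h|$ and $b=|y-h|$. The numbers $a$, $b$ and $|y|$ belong to $[\frac34,\frac54]$, and we may assume that $a\ge b$. On this interval $\theta''=1$ and $\theta'\ge\frac14$. Hence
$$\Delta_hu(x)\ge\frac14\Big(\frac{a+b}{2}-|y|\Big)+\frac{(a-b)^2}{8},$$
where both terms are nonnegative. If $L(a-b)\ge\sigma(h)/2$, the second term is at least $\sigma(h)^2/(32L^2)$. Otherwise, consider the vectors $y_1=(y+h)/a$ and $y_2=(y-h)/b$, for which $|y_1|=|y_2|=1$. We have
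$$2h=b(y_1-y_2)+(a-b)y_1\qquad\text{and}\qquad 2y=b(y_1+y_2)+(a-b)y_1.$$
The first identity gives $b\,\sigma(y_1-y_2)\ge\frac32\sigma(h)$, and so $\sigma(y_1-y_2)\ge\sigma(h)$. The second one then yields
$$\frac{a+b}{2}-|y|\ge b\,\delta_{|\cdot|}^\sigma(\sigma(h))\ge\frac34\,\delta_{N_0}^\sigma\Big(\frac{\sigma(h)}{36D}\Big).$$
We can therefore take $c_0=1/(32L^2)$.
\end{proof}

\begin{lema}\label{lemv}
There is an invariant convex $1$-Lipschitz function $v:X\to\R$, with $\|x\|\le v(x)\le\|x\|+1$ for all $x$, such that
$$\psi(h)=\sup\{\Delta_hv(x):\ x\in X\}$$
satisfies, for every admissible set $H$, every $h\in H$ and every $\tau\ge 0$,
$$\psi(\tau h)\le\tfrac12\,\rho_{N_1}^H(2D\tau)+\tfrac12D^4\tau^2.$$
Moreover, $\psi$ is convex and invariant, and $0\le\psi\le\|\cdot\|$.
\end{lema}

\begin{proof}
This time put $|\cdot|=DN_1$, so that $\|\cdot\|\le|\cdot|\le D^2\|\cdot\|$, and let $v_1(x)=\theta(|x|)$. Since $\theta'$ is $1$-Lipschitz,
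$$\Delta_kv_1(x)\le\theta'(|x|)\,\Delta_k|\cdot|(x)+\tfrac12|k|^2.$$
The first term vanishes if $r=|x|\le\frac12$. If $r>\frac12$, then by (\ref{scale}),
$$\Delta_k|\cdot|(x)=r\,\Delta_{k/r}|\cdot|(x/r)\le\tfrac12\,\Delta_{2k}|\cdot|(x/r).$$
Thus $\Delta_{\tau h}v_1(x)\le\frac12\rho_{N_1}^H(2D\tau)+\frac12D^4\tau^2$ for all $x\in X$ and $h\in H$. Now define
$$v(x)=\inf\Big\{\|z\|+\sum_jt_j\,v_1(g_jx_j):\ x=z+\sum_jt_jx_j\Big\},$$
where the sums are finite, $z,x_j\in X$, $g_j\in G$, $t_j\ge0$ and $\sum_jt_j=1$. The function $v$ is convex, invariant and $1$-Lipschitz. The inequalities $\|x\|\le v(x)\le\|x\|+1$ follow from $v_1\ge\|\cdot\|$ and $v_1(0)=1$. Replacing every $x_j$ by $x_j\pm k$ in a decomposition of $x$, we get a decomposition of $x\pm k$. Consequently
$$\Delta_kv(x)\le\sup\{\Delta_{gk}v_1(y):\ g\in G,\ y\in X\},$$
which proves the estimate because $H$ is invariant. The last assertion follows from the corresponding properties of $v$.
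\end{proof}

\section{Trees run in both directions}\label{trees}

We now have one function whose second differences are bounded below and another one whose second differences are bounded above. The following result provides a single function with both bounds.

\begin{theo}\label{sandwich}
Let $\varphi,\psi:B_X\to[0,\infty)$ be invariant. Assume that there are convex $1$-Lipschitz functions $u,v:X\to\R$ such that:
\begin{itemize}
\item[(a)] $\Delta_hu(x)\ge\varphi(h)$ whenever $\|x\|\le8$ and $h\in B_X$;
\item[(b)] $\Delta_hv(x)\le\psi(h)$ whenever $x\in X$ and $h\in B_X$;
\item[(c)] $v\ge\|\cdot\|$ and $v(0)\le1$.
\end{itemize}
Then there is an invariant function $f:B_X\to\R$ with $f(0)=0$ and
\begin{equation}\label{twosided}
\varphi(h)\le\Delta_hf(x)\le8\,\psi(h)\qquad\text{whenever }x+h,\ x-h\in B_X.
\end{equation}
\end{theo}

\begin{proof}
Note that $x\pm h\in B_X$ implies $x,h\in B_X$. We proceed in five steps.

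\smallskip
\emph{Step 1: reduction to a finite system.} The invariant functions $f$ on $B_X$ such that $f(0)=0$ and $0\le f\le8\psi$ form a compact set for the topology of pointwise convergence. So it is enough to find in this set a function satisfying (\ref{twosided}) for a given nonempty finite family of pairs $(x_i,h_i)$. Enlarge the family by adding the pair $(0,y)$ for each point $y$ among the $x_i$ and $x_i\pm h_i$. Let $V$ contain exactly one point from each orbit that meets the points $x_i$, $x_i\pm h_i$ of the enlarged family. Suppose that an invariant function on $GV$ satisfies all the enlarged constraints. After subtracting its value at $0$ we have $f(y)=\Delta_yf(0)\in[0,8\psi(y)]$ on $GV$, because $-I\in G$. Its extension by $0$ is then as required.

By invariance, we may move each pair by an element of $G$ and assume that $x_i\in V$. For $s=\pm1$, we fix $g_{i,s}\in G$ and $x_{i,s}\in V$ such that
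$$x_i+sh_i=g_{i,s}\,x_{i,s}.$$
We have to find $f\in\R^V$ such that, for all $i$,
$$\varphi(h_i)\le L_if\le8\psi(h_i),\quad\text{where}\quad L_if=\frac{f(x_{i,1})+f(x_{i,-1})}{2}-f(x_i).$$
Assume that this is impossible. By Farkas' lemma, there are $a_i,b_i\ge0$ with
\begin{equation}\label{farkas}
\sum_ia_iL_i=\sum_ib_iL_i\qquad\text{and}\qquad \Lambda:=\frac18\sum_ia_i\varphi(h_i)>\sum_ib_i\psi(h_i).
\end{equation}

\smallskip
\emph{Step 2: the network.} We build a directed graph on $V$, with loops and multiple arrows allowed. Each arrow $e$ has a weight $w(e)\ge0$ and a label $g(e)\in G$. For every $(i,s)$ there are two arrows:
\begin{itemize}
\item a \emph{splitting} arrow from $x_i$ to $x_{i,s}$, with weight $a_i/2$ and label $g_{i,s}$;
\item a \emph{merging} arrow from $x_{i,s}$ to $x_i$, with weight $b_i/2$ and label $g_{i,s}^{-1}$.
\end{itemize}
Apply the identity in (\ref{farkas}) to the indicator function of a vertex $x$. Its left hand side is the splitting weight entering $x$ minus the splitting weight leaving $x$. Its right hand side is the merging weight leaving $x$ minus the merging weight entering $x$. Hence the total weight entering $x$ equals the total weight leaving $x$. We set
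$$\lambda(x)=\frac18\sum_{i:\,x_i=x}a_i\varphi(h_i),\qquad m(x)=\lambda(x)+\sum_{e\text{ leaves }x}w(e)=\lambda(x)+\sum_{e\text{ enters }x}w(e).$$
Then $\sum_x\lambda(x)=\Lambda>0$. We discard the arrows of weight zero and the vertices where $m$ vanishes.

The \emph{reversed network} is obtained by reversing all the arrows and inverting their labels, while keeping $w$, $\lambda$ and $m$. It is described by the same rules, with the roles of $(a_i)$ and $(b_i)$ exchanged in the weights. Its splitting arrows are the reversals of the former merging arrows.

\smallskip
\emph{Step 3: a random path.} Choose a vertex $\xi_0$ according to the probability $\lambda/\Lambda$. When at a vertex $x$, stop with probability $\lambda(x)/m(x)$, or else follow an arrow $e$ leaving $x$, each having probability $w(e)/m(x)$. Let $T$ be the number of steps made, $e_1,e_2,\dots$ the arrows followed and $\xi_0,\xi_1,\dots$ the vertices visited. The numbers $p_j(y)=\Prob(T\ge j,\ \xi_j=y)$ satisfy
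$$p_0(y)=\frac{\lambda(y)}{\Lambda},\qquad p_{j+1}(y)=\sum_x\ \sum_{e:\,x\to y}p_j(x)\frac{w(e)}{m(x)}.$$
Using the second expression of $m$, we get by induction on $n$ that $\sum_{j\le n}p_j(y)\le m(y)/\Lambda$. Therefore
\begin{equation}\label{visits}
\sum_{j=0}^\infty p_j(y)\le\frac{m(y)}{\Lambda},
\end{equation}
and in particular $\E T<\infty$. Denote by $\gamma$ the complete random path. The probability that $\gamma$ is a given path $(\xi_0,e_1,\xi_1,\dots,e_n,\xi_n)$ equals
$$\frac{\lambda(\xi_0)\,w(e_1)\cdots w(e_n)\,\lambda(\xi_n)}{\Lambda\,m(\xi_0)\cdots m(\xi_n)}.$$
This expression is symmetric. So the reversal $\gamma'$ of $\gamma$ has the law of the random path defined by the same procedure in the reversed network, for which (\ref{visits}) holds as well.

\smallskip
\emph{Step 4: two martingales.} Put $\Gamma_0=I$ and $\Gamma_j=g(e_1)\cdots g(e_j)$. Let $M_0=0$ and, for $1\le j\le T$,
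$$M_j-M_{j-1}=\begin{cases}s\,\Gamma_{j-1}h_i&\text{if $e_j$ is the splitting arrow $(i,s)$,}\\ 0&\text{if $e_j$ is a merging arrow.}\end{cases}$$
Set $M=M_T$, and let $M'$ be the vector associated in the same way with the path $\gamma'$ of the reversed network. We claim that
\begin{equation}\label{close}
\|M\|\le2+\|M'\|.
\end{equation}
Indeed, consider the points $z_j=\Gamma_j\xi_j$ of $B_X$. If $e_j$ is the splitting arrow $(i,s)$, then $z_{j-1}=\Gamma_{j-1}x_i$ and $z_j=\Gamma_{j-1}(x_i+sh_i)$. If $e_j$ is the merging arrow $(i,s)$, then $z_j=\Gamma_jx_i$ and $z_{j-1}=\Gamma_j(x_i+sh_i)$. In the latter case, the product of the labels met by $\gamma'$ before it runs through the reversal of $e_j$ is
$$g(e_T)^{-1}\cdots g(e_{j+1})^{-1}=\Gamma_T^{-1}\Gamma_j,$$
so this arrow contributes $s\,\Gamma_T^{-1}\Gamma_jh_i=\Gamma_T^{-1}(z_{j-1}-z_j)$ to $M'$. Summing over $j$ we obtain
$$z_T-z_0=M-\Gamma_TM'.$$
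Since $\Gamma_T$ is an isometry, (\ref{close}) follows.

Let now $U:X\to\R$ be Lipschitz. Given the path up to time $j$, on the event $\{T\ge j\}$, each of the two splitting arrows $(i,\pm1)$ with $x_i=\xi_j$ is followed next with probability $a_i/(2m(\xi_j))$. In all the other cases $M_j$ is not modified. Summing the conditional expectations of the increments, we get
\begin{equation}\label{ito}
\E\,U(M)-U(0)=\E\sum_{j=0}^{T}\ \sum_{i:\,x_i=\xi_j}\frac{a_i}{m(\xi_j)}\,\Delta_{\Gamma_jh_i}U(M_j).
\end{equation}
The summation is legitimate because the increments are bounded and $\E T<\infty$. By Step 3, the same formula holds for $M'$, with $b_i$ instead of $a_i$ and with all the quantities computed along $\gamma'$.

\smallskip
\emph{Step 5: the contradiction.} We first apply (\ref{ito}) to $M'$ and $U=v$. By (b), (c), the invariance of $\psi$, (\ref{visits}) and (\ref{farkas}),
$$\E\|M'\|\le\E\,v(M')\le1+\frac1\Lambda\sum_ib_i\psi(h_i)<2.$$
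Then (\ref{close}) gives $\E\|M\|<4$, and therefore $\Prob(\|M\|\le8)>\frac12$.

Next we apply (\ref{ito}) to $M$ and $U=u$. All the terms are nonnegative since $u$ is convex, and we keep only those for which $\|M_j\|\le8$. Recall that $\lambda(\xi_j)/m(\xi_j)$ is the conditional probability of stopping at time $j$. By (a) and the invariance of $\varphi$,
\begin{align*}
\E\,u(M)-u(0)&\ge8\,\E\sum_{j=0}^{T}\frac{\lambda(\xi_j)}{m(\xi_j)}\,\mathbf 1_{\{\|M_j\|\le8\}}\\
&=8\sum_{j=0}^\infty\Prob(T=j,\ \|M_j\|\le8)=8\,\Prob(\|M\|\le8)>4.
\end{align*}
But $u$ is $1$-Lipschitz, so $\E\,u(M)-u(0)\le\E\|M\|<4$. This contradiction finishes the proof.
\end{proof}

\begin{rema}
Assumption (a) is a quantitative negation of the finite tree property. If $(x_s)$ is a finite dyadic tree in $B_X$ in which the successors of $x_s$ are $x_s\pm h_s$, it implies that $\sum_s2^{-|s|}\varphi(h_s)\le2$. The use of a bounded set is essential: it is what gives (\ref{close}).
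\end{rema}

\section{Simultaneous renorming}\label{renorming}

We are ready for the general result. Observe that the norm $N$ below depends neither on $\sigma$ nor on $H$.

\begin{theo}\label{main}
Let $G$, $N_0$, $N_1$ and $D$ be as in section \ref{functions} and let $0<\eta\le\frac14$. There are an invariant norm $N$ on $X$ and constants $c,C>0$, depending only on $D$ and $\eta$, such that:
\begin{itemize}
\item[(i)] $\|\cdot\|\le N\le(1+\eta)\|\cdot\|$;
\item[(ii)] $\rho_N^H(\tau)\le C\big(\rho_{N_1}^H(C\tau)+\tau^2\big)$ for every admissible set $H$ and $\tau\ge0$;
\item[(iii)] $\delta_N^\sigma(\eps)\ge c\min\{\delta_{N_0}^\sigma(c\eps),\eps^2\}$ for every admissible seminorm $\sigma$ and $\eps\ge0$.
\end{itemize}
\end{theo}

\begin{proof}
Let $u,\varphi,v,\psi$ be given by Lemmas \ref{lemu} and \ref{lemv}, and let $f$ be given by Theorem \ref{sandwich}. We have $f(x)=\Delta_xf(0)\in[0,8]$. Being bounded and midpoint convex, $f$ is convex and continuous on the open unit ball. Put $\alpha=\eta/20$ and define, on $\Omega=\{z:\|z\|<8\}$,
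$$F(z)=\alpha\,v(z/\alpha)+\alpha f(z/8),\qquad \Phi(z)=\frac{1+F(z)^2}{2}.$$
These functions are convex, continuous and invariant, and $\|z\|\le F(z)\le\|z\|+9\alpha$. In particular $F\le5$ on $4B_X$. A convex function from $\Omega$ to $[0,8]$ is $\frac83$-Lipschitz on $5B_X$, so $F$ is $2$-Lipschitz on $5B_X$. The convexity of $\psi$ gives $8\psi(k/8)\le\psi(k)\le\psi(k/\alpha)$. Hence
\begin{equation}\label{Fbounds}
\alpha\,\varphi(k/8)\le\Delta_kF(z)\le2\alpha\,\psi(k/\alpha)\qquad\text{whenever }z\pm k\in\Omega.
\end{equation}

We define
$$N(x)=\inf\{t\,\Phi(z):\ t>0,\ z\in\Omega,\ x=tz\}.$$
Then $N$ is positively homogeneous and invariant, hence even, and it is subadditive because $\Phi$ is convex. From $\Phi\ge F$ we get $N\ge\|\cdot\|$. Taking $t=\|x\|$ we get $N(x)\le\frac12(1+(1+9\alpha)^2)\|x\|\le(1+\eta)\|x\|$. So $N$ is a norm and (i) holds.

If $N(x)=1$, then $\frac45\le\|x\|\le1$, and any representation $x=tz$ satisfies
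$$t\,\Phi(z)\ge\frac t2+\frac{\|x\|^2}{2t}\ge\frac t2+\frac{8}{25t}.$$
The last quantity exceeds $\frac{11}{10}$ when $t\notin[\frac14,2]$. By continuity the infimum is attained, and we can write
\begin{equation}\label{optimal}
x=tz\quad\text{with}\quad t\,\Phi(z)=1,\quad \tfrac14\le t\le2,\quad \tfrac25\le\|z\|\le4.
\end{equation}

Let us prove (ii). Take $x=tz$ as in (\ref{optimal}). For $\|k\|\le1$ we have
$$\Delta_k\Phi(z)=F(z)\Delta_kF(z)+\frac14\sum_{s=\pm1}\big(F(z+sk)-F(z)\big)^2\le10\alpha\,\psi(k/\alpha)+2\|k\|^2.$$
If $\|h\|\le\frac14$, we write $x\pm h=t(z\pm h/t)$ and use (\ref{scale}) to obtain
$$\Delta_hN(x)\le t\,\Delta_{h/t}\Phi(z)\le\tfrac14\,\Delta_{4h}\Phi(z)\le\psi(4h/\alpha)+8\|h\|^2.$$
The final bound also holds if $\|h\|>\frac14$, since then $\Delta_hN(x)\le N(h)\le5\|h\|^2$. Now (ii) follows from Lemma \ref{lemv}.

We turn to (iii). Let $\eps>0$, and consider first $x,y$ with $N(x)=N(y)=1$ and $\sigma(x-y)\ge\eps/2$. Write $x=sa$ and $y=tb$ as in (\ref{optimal}), where we may assume that $s\le t$. Put $z=(a+b)/2$ and $k=(a-b)/2$. Since $x+y=2sz+(t-s)b$,
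$$N(x+y)\le2s\,\Phi(z)+(t-s)\Phi(b)=2-2s\,\Delta_k\Phi(z).$$
Let $\mu=\frac12(F(a)+F(b))$ and $d=|F(a)-F(b)|$. Then $\mu\ge\frac25$ and
$$\Delta_k\Phi(z)=\frac{\mu+F(z)}{2}\,\Delta_kF(z)+\frac{d^2}{8}.$$
In view of (\ref{Fbounds}), this gives
\begin{equation}\label{gain}
1-N\Big(\frac{x+y}{2}\Big)\ge\frac{\alpha}{20}\,\varphi(k/8)+\frac{d^2}{32}.
\end{equation}
On the other hand, $x-y=2sk-(t-s)b$ and $t-s=st(\Phi(a)-\Phi(b))\le20d$. Therefore
$$\eps/2\le\sigma(x-y)\le4\sigma(k)+80d,$$
so that $\sigma(k)\ge\eps/16$ or $d\ge\eps/320$. By Lemma \ref{lemu}, the right hand side of (\ref{gain}) is at least $c_1\min\{\delta_{N_0}^\sigma(c_1\eps),\eps^2\}$, where $c_1>0$ depends only on $D$ and $\eta$.

Finally, let $N(x)\le1$, $N(y)\le1$ and $\sigma(x-y)\ge\eps$, which forces $\eps\le2$. Put $\kappa=1-N(\frac{x+y}{2})$. If $\kappa\ge\eps/8$, then $\kappa\ge\eps^2/16$. Otherwise $N(x)$ and $N(y)$ are at least $1-2\kappa>0$, and normalizing $x$ and $y$ moves each of them by at most $2\kappa$ in the norm $N$. The normalized vectors $\hat x,\hat y$ satisfy $\sigma(\hat x-\hat y)\ge\eps-4\kappa\ge\eps/2$ and $1-N(\frac{\hat x+\hat y}{2})\le3\kappa$. The previous case applies to them and yields (iii).
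\end{proof}

The statement announced in the first section is a particular case.

\begin{coro}\label{global}
Let $X$ be a Banach space with $\dim X\ge2$, let $G$ be a bounded group of automorphisms of $X$ and let $N_0,N_1$ be equivalent norms on $X$. There are an equivalent $G$-invariant norm $N$ and constants $c,C>0$ such that
$$\delta_N(\eps)\ge c\,\delta_{N_0}(c\eps)\quad(0\le\eps\le2),\qquad \rho_N(\tau)\le C\rho_{N_1}(C\tau)\quad(\tau\ge0).$$
Such norms are dense among the equivalent $G$-invariant norms. In particular, if $X$ has an equivalent $q$-convex norm and an equivalent $p$-smooth norm, then it has an equivalent $G$-invariant norm which is both $q$-convex and $p$-smooth.
\end{coro}

\begin{proof}
We may assume that $-I\in G$. Equip $X$ with any equivalent $G$-invariant norm $\|\cdot\|$, for instance $\sup_{g\in G}N_0(g\,\cdot)$. Apply Theorem \ref{main} with $\sigma=\|\cdot\|$, $H=B_X$ and $\eta$ as small as we wish. Comparing the norms, we have
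$$\delta_N(\eps)\ge\delta_N^\sigma(\tfrac45\eps),\quad \delta_{N_0}^\sigma(\eps)\ge\delta_{N_0}(\eps/D),\quad \rho_N(\tau)\le\rho_N^H(\tau),\quad \rho_{N_1}^H(\tau)\le\rho_{N_1}(D\tau).$$
It remains to remove the quadratic terms. In dimension at least $2$, no norm has better moduli than the Euclidean one \cite[Section 1.e]{LT}. That is,
$$\delta_{N_0}(\eps)\le1-\sqrt{1-\eps^2/4}\le\eps^2/4\qquad\text{and}\qquad\rho_{N_1}(\tau)\ge\sqrt{1+\tau^2}-1.$$
The first inequality settles the case of $\delta_N$. The second one gives $\tau^2\le3\rho_{N_1}(\tau)$ for $\tau\le1$, and $\rho_N(\tau)\le\tau\le3\rho_{N_1}(\tau)$ for $\tau\ge1$.
\end{proof}

\begin{rema}\label{local}
Theorem \ref{main} does not require $X$ to be reflexive. If $X$ is the linear span of a uniformly convex set $K$ in the sense of \cite[Section 4]{LR}, $N_0$ is the Minkowski functional of $K$ and $\sigma$ is the norm of the ambient space, then $\delta_{N_0}^\sigma$ is the modulus $\delta_K$ defined there. More generally, for $\sigma(x)=\|Sx\|$ we get the modulus of convexity of an operator $S$, which can be made positive by renorming $X$ exactly when $S$ is super weakly compact \cite{Beauzamy}. Likewise, the condition $\rho_{N_1}^H(\tau)=o(\tau)$ means that $N_1$ is $H$-UG smooth. So these local properties can also be combined without loss.
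\end{rema}

\section{Bounded groups on Hilbert spaces}\label{hilbert}

We first record the solution of \cite[Problem 3.6]{CFR}.

\begin{theo}\label{hilb}
For every bounded group $G$ of automorphisms of a Hilbert space $\Hil$, there is an equivalent $G$-invariant norm on $\Hil$ which is $2$-convex and $2$-smooth. All the constants depend only on $\sup_{g\in G}\|g\|$.
\end{theo}

\begin{proof}
The case of dimension one is trivial. Otherwise, apply Corollary \ref{global} with $N_0$ and $N_1$ both equal to the Hilbert norm. In its proof we can take $D=\sup_{g\in G}\|g\|$.
\end{proof}

The same holds for complex spaces, as we see by adding the unimodular scalars to $G$. Thus the necessary condition given by Finet's theorem never prevents a bounded group on $\Hil$ from being contained in a bounded almost transitive group. We do not decide here whether such a larger group exists.

An invariant subspace of a bounded group may have no invariant complement, even in a Hilbert space. We now show that there is always a non linear substitute. Once the norm is available, the argument is the classical one for the continuity of metric projections, see \cite{Bjornestal}.

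\begin{prop}\label{section}
Assume that $X$ has an equivalent $q$-convex norm and an equivalent $p$-smooth norm. Let $G$ be a bounded group of automorphisms of $X$ and $Y$ a closed $G$-invariant subspace. Then the quotient map has a homogeneous $G$-equivariant right inverse $R:X/Y\to X$ which is H\"older with exponent $p/q$ on bounded sets. If $X$ is a Hilbert space, $R$ can be chosen Lipschitz on $X/Y$.
\end{prop}

\begin{proof}
We may assume that $\dim X\ge2$. Let $N$ be a $G$-invariant, $q$-convex and $p$-smooth equivalent norm, and denote also by $N$ the quotient norm. By uniform convexity, each $\xi\in X/Y$ has a unique representative $R\xi$ of minimal norm. Uniqueness implies that $R$ is homogeneous and equivariant.

Let $N(\xi)=N(\xi')=1$ and $t=N(\xi-\xi')$. Put $x=R\xi$, $x'=R\xi'$ and $k=R(\xi'-\xi)$, so that $N(k)=t$. We have $N(x-k)\ge N(2\xi-\xi')\ge1$, and therefore
$$N(x+k)\le r:=1+2\rho_N(t)\le5.$$
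Both $x+k$ and $x'$ represent $\xi'$, so their midpoint has norm at least $1$. It follows that
$$\delta_N\Big(\frac{N(x+k-x')}{r}\Big)\le1-\frac1r\le2\rho_N(t).$$
Since $t\le2$ and $p\le q$, we deduce that $N(x-x')\le Ct^{p/q}$ for some constant $C$. Finally, if $a=N(\xi)\ge b=N(\xi')>0$, then $b\,N(\xi/a-\xi'/b)\le2N(\xi-\xi')$, and homogeneity gives
$$N(R\xi-R\xi')\le N(\xi-\xi')+C\,b^{1-p/q}\big(2N(\xi-\xi')\big)^{p/q}.$$
This is also true when $b=0$. For a Hilbert space we take $p=q=2$.
\end{proof}

Let $\pi_1$ and $\pi_2$ be orthogonal representations of a group $\Gamma$ on Hilbert spaces $\Hil_1$ and $\Hil_2$. A \emph{bounded derivation} is a bounded family of operators $d(g):\Hil_2\to\Hil_1$ such that $d(gh)=\pi_1(g)d(h)+d(g)\pi_2(h)$. Equivalently,
$$\pi_d(g)(x,y)=\big(\pi_1(g)x+d(g)y,\ \pi_2(g)y\big)$$
defines a bounded representation on $\Hil_1\oplus\Hil_2$. Free groups have non unitarizable representations of this form \cite[Chapter 2]{PisierSim}, and for them the map $L$ below cannot be linear. The idea of producing a non linear $L$ from nearest points is due to Ferenczi and Rosendal \cite{FR}, who obtained a Lipschitz map when $\pi_d$ preserves an almost transitive norm. That assumption can now be dropped.

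\begin{coro}\label{derivation}
For every bounded derivation $d$ there is a homogeneous Lipschitz map $L:\Hil_2\to\Hil_1$ such that
$$d(g)=L\pi_2(g)-\pi_1(g)L\qquad(g\in\Gamma).$$
Consequently, $\pi_d$ is conjugate to the orthogonal representation $\pi_1\oplus\pi_2$ by a bi-Lipschitz homeomorphism.
\end{coro}

\begin{proof}
Apply Proposition \ref{section} to $G=\pi_d(\Gamma)$ and $Y=\Hil_1$. The right inverse has the form $Ry=(Ly,y)$, and its equivariance is the stated identity. The map $\Psi(x,y)=(x+Ly,y)$ is Lipschitz, with Lipschitz inverse $(x,y)\mapsto(x-Ly,y)$, and it satisfies $\pi_d(g)\circ\Psi=\Psi\circ(\pi_1(g)\oplus\pi_2(g))$.
\end{proof}

We finish by showing that the smoothness in Theorem \ref{hilb} cannot be raised to second order differentiability.

\begin{prop}
There is a bounded group of automorphisms of a Hilbert space for which no equivalent invariant $2$-convex norm is twice G\^ateaux differentiable at every nonzero point.
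\end{prop}

\begin{proof}
Let $G$ be a bounded group on $\Hil$ which preserves no equivalent inner product, and let it act on $\R\oplus\Hil$ by $g(t,x)=(t,gx)$. Let $N$ be an equivalent invariant $2$-convex norm. By \cite[Proposition 7]{BCL}, there is $c>0$ such that $\Delta_h(N^2)(z)\ge cN(h)^2$ for all $z$ and $h$. Suppose that $N$ is twice G\^ateaux differentiable at $e=(1,0)$. Then
$$Q(h)=\lim_{t\to0}t^{-2}\Delta_{th}(N^2)(e)$$
is a bounded quadratic form with $Q\ge cN^2$. It is invariant because $G$ fixes $e$. Its restriction to $\Hil$ defines an equivalent invariant inner product, a contradiction.
\end{proof}

\end{document}
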